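\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSp}{\mathrm{PSp}}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{exmp}[lem]{Example}

\begin{document}

{\bfseries 2020MSC} 20D40, 20E28, 20B15

\begin{center}
{\bfseries Finite groups with complemented maximal subgroups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
{\bfseries Abstract.} We characterize, in terms of chief factors, the finite
groups all of whose primitive permutation images contain a regular subgroup. It
follows that if every maximal subgroup of a finite group has a complement, then
each non-abelian composition factor is $L_2(7)$, $L_2(11)$ or $L_5(2)$. This
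solves Problem 18.68 of the Kourovka notebook.
\end{small}

\section{Introduction}

A {\em complement} to a subgroup $H$ in a finite group $G$ is a subgroup $K$ with
$G=HK$ and $H\cap K=1$. Equivalently, $K$ acts regularly on the cosets of $H$. We
say that $G$ has {\em complemented maximal subgroups} if each of its maximal
subgroups has a complement. A {\em primitive image} of $G$ is the permutation
group induced by $G$ on the cosets of a maximal subgroup. Let $S$ be a simple
direct factor of a non-abelian chief factor of $G$. We write
$\Aut_G(S)=N_G(S)/C_G(S)$ for the group of automorphisms of $S$ induced by $G$, so
that $S\le\Aut_G(S)\le\Aut(S)$. Put
$$\LL=\{L_2(7),\ L_2(11),\ L_5(2)\}.$$
Our results rely on the classification of finite simple groups.

P.~Hall \cite{Hall} showed that a finite group in which all subgroups have
complements is supersolvable. If complements are required only for maximal
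subgroups, non-solvable groups appear. The simple ones were found by Levchuk and
Likharev \cite{LL} and by Tyutyanov \cite{Tyu}.

\begin{thm}\label{simple}
A non-abelian finite simple group has complemented maximal subgroups if and only
if it belongs to $\LL$.
\end{thm}

Maslova \cite{Mas}, and then Maslova and Revin \cite{MR}, met the same three groups
under an arithmetic hypothesis.

\begin{thm}\label{hallmax}
If all maximal subgroups of a finite group $G$ are Hall subgroups, then the
non-abelian composition factors of $G$ belong to $\LL$, and $G$ has complemented
maximal subgroups.
\end{thm}

In \cite[Problem 18.68]{Kour} Maslova and Revin ask which non-abelian composition
factors occur in an arbitrary finite group with complemented maximal subgroups.
Theorem \ref{simple} does not answer this, for two reasons. A composition factor
$S$ is seen in $G$ only through the possibly larger group $\Aut_G(S)$. Also, when a
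chief factor is a proper power of $S$, a complement may permute the simple factors,
and then it does not restrict to complements in the individual factors.

We therefore replace the existence of a regular subgroup by a weaker condition,
which does descend to $\Aut_G(S)$. A transitive permutation group is said to
{\em satisfy $(*)$} if
\begin{itemize}
\item its degree is even and it contains an involution without fixed points, or
\item its degree is odd and it contains a transitive subgroup of odd order.
\end{itemize}
We prove the following criterion.

\begin{thm}\label{main}
For a finite group $G$ the following are equivalent:
\begin{itemize}
\item[{\em (a)}] every primitive image of $G$ contains a regular subgroup;
\item[{\em (b)}] every primitive image of $G$ satisfies $(*)$;
\item[{\em (c)}] $\Aut_G(S)\in\LL$ for every simple direct factor $S$ of every
non-abelian chief factor of $G$.
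\end{itemize}
\end{thm}

By the Jordan--H\"older theorem for groups with operators, it is enough to check
(c) on one chief series. The theorem solves Problem 18.68.

\begin{cor}\label{kourovka}
The non-abelian simple groups that occur as composition factors of finite groups
with complemented maximal subgroups are precisely $L_2(7)$, $L_2(11)$ and
$L_5(2)$.
\end{cor}

We also obtain the exact conditions under which a non-abelian minimal normal
subgroup can occur.

\begin{cor}\label{extension}
Let $N$ be a non-abelian minimal normal subgroup of a finite group $G$, and $S$ a
simple direct factor of $N$. Then $G$ has complemented maximal subgroups if and
only if $G/N$ has complemented maximal subgroups and $\Aut_G(S)\in\LL$. In this
case $G$ splits over $N$. Every power $S^k$ with $S\in\LL$ and $k\ge1$ occurs as
such a subgroup $N$.
\end{cor}

A group is {\em weakly factorizable} if each proper subgroup has a complement in
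some strictly larger subgroup. The group $L_2(7)$ is an example. Levchuk
\cite[Problem 8.31]{Kour} asks for a description of the finite groups with this
property. We do not give a full description, but we determine their non-abelian
composition factors.

\begin{cor}\label{weak}
Every non-abelian composition factor of a finite weakly factorizable group is
isomorphic to $L_2(7)$.
\end{cor}

Reduction to the groups $\Aut_G(S)$ is the technique used for Hall subgroups by
Gross \cite{Gross} and by Revin and Vdovin \cite{RV}. Maximal subgroups of product
type, which carry our reduction, were recently used by Sater \cite{Sat} for a
different factorization problem. For recent work on regular subgroups in product
action see \cite{DDHW}. After the reduction, everything rests on one statement
about almost simple groups.

\begin{lem}\label{key}
Let $X\notin\LL$ be a finite almost simple group with socle $S$. Then $X$ has a
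maximal subgroup $Y$ with $1<Y\cap S<S$ such that the action of $X$ on the cosets
of $Y$ does not satisfy $(*)$.
\end{lem}

In even degree we prove this by exhibiting fixed points of involutions. In odd
degree we mainly use the classification by Li and Xia \cite{LX} of factorizations
with a solvable factor. Qiao and Xia \cite{QX} apply that classification in a
similar way to centralizers of involutions.

\section{Notation and preliminary results}

From now on all groups are finite. Names of simple groups follow \cite{Atlas}, and
we take standard facts on their subgroups from \cite{Atlas,BHR}. For
$X\le\Sym(\Delta)$, the wreath product $X\wr\Sym_k$ acts on $\Delta^k$ in the
product action. Groups of odd order are solvable by the Feit--Thompson theorem.

The first lemma combines two known observations: one on components of transitive
groups \cite{PS}, and one on elements of prime order \cite{Elusive}. We include the
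proof.

\begin{lem}\label{product}
Let $X\le\Sym(\Delta)$ be transitive, and let $W\le X\wr\Sym_k$ be transitive on
$\Delta^k$. If $W$ satisfies $(*)$, then so does $X$.
\end{lem}

\begin{proof}
Suppose that $|\Delta|$ is even, and let $t=(x_1,\dots,x_k)\sigma\in W$ be an
involution without fixed points. If $\sigma$ interchanges $i$ and $j$, then
$x_ix_j=1$, so in these two coordinates $t$ fixes every pair
$(\alpha,\alpha^{x_i})$. Hence there is an index $i$, fixed by $\sigma$, such that
$x_i$ has no fixed point on $\Delta$. Since $x_i^2=1$, the group $X$ satisfies
$(*)$.

Suppose that $|\Delta|$ is odd, and let $K\le W$ be transitive of odd order. The
stabilizer in $K$ of the first coordinate induces on $\Delta$ a subgroup $C\le X$ of
odd order. Assume that $C$ has an orbit $\Gamma\ne\Delta$. The group $K$ also acts
on $\{1,\dots,k\}\times\Delta$. Let $O$ be its orbit containing
$\{1\}\times\Gamma$, and put $\Gamma_i=\{\delta\mid(i,\delta)\in O\}$. Then
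$\Gamma_1=\Gamma$, and each $\Gamma_i$ is empty or has size $|\Gamma|$. The function
$$(\delta_1,\dots,\delta_k)\mapsto|\{i\mid\delta_i\in\Gamma_i\}|$$
on $\Delta^k$ is $K$-invariant, and it takes both the value $0$ and a positive
value. This contradicts the transitivity of $K$. So $C$ is transitive.
\end{proof}

The next lemma is also known, see \cite{GK,Kov}.

\begin{lem}\label{primitive}
Let $N=S_1\times\dots\times S_k$ be the unique minimal normal subgroup of $G$, where
the $S_i$ are non-abelian simple. Put $S=S_1$ and $X=\Aut_G(S)$.
\begin{itemize}
\item[{\em (1)}] $G$ embeds in $X\wr\Sym_k$ in such a way that $N=S^k$.
\item[{\em (2)}] If $Y$ is a maximal subgroup of $X$ with $1<Y\cap S<S$, and
$\Delta$ is the set of cosets of $Y$, then $G$ is primitive on $\Delta^k$.
\end{itemize}
\end{lem}

\begin{proof}
(1) We have $C_G(N)=1$. Choose $t_i\in G$ with $S^{t_i}=S_i$ and $t_1=1$, and
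identify $S_i$ with $S$ by means of $t_i$. If $S_i^g=S_j$, then $g$ maps $S_i$ to
$S_j$ by the automorphism induced by $t_igt_j^{-1}\in N_G(S)$. This gives the
embedding.

(2) Put $R=Y\cap S$ and $M=G\cap(Y\wr\Sym_k)$. The group $N$ is transitive on
$\Delta^k$ and $M$ is a point stabilizer, so $G=MN$ and $M\cap N=R^k$. Thus $M$
permutes the $S_i$ transitively. The group $A$ induced on $S$ by $N_M(S)$ satisfies
$R\le A\le Y$ and $AS=X$, whence $A=Y$.

Let $M<L\le G$. Then $L\cap N>R^k$, so the projection $T$ of $L\cap N$ to $S_1$
properly contains $R$. Since $Y$ normalizes $T$ and is maximal, $YT=X$, and hence
$T=S$. Therefore $L\cap S_1$ is normal in $S_1$. It contains $R\ne1$, so $S_1\le L$.
It follows that $N\le L$ and $L=G$.
\end{proof}

\begin{lem}\label{complements}
Let $N=S_1\times\dots\times S_k$ be a non-abelian minimal normal subgroup of $G$
with $\Aut_G(S_1)\in\LL$. Then $G/C_G(N)\simeq S_1\wr P$ for a transitive group
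$P\le\Sym_k$, and $G$ splits over $N$. Moreover, every maximal subgroup $M$ of $G$
with $N\not\le M$ has a complement contained in $N$.
\end{lem}

\begin{proof}
The groups in $\LL$ are simple, so $\Aut_G(S_1)=S_1$. By Lemma \ref{primitive}(1),
$G/C_G(N)$ is a subgroup of $S_1\wr\Sym_k$ containing the base group. So it equals
$S_1\wr P$ with $P$ transitive, and the preimage of $P$ in $G$ is a complement to
$N$.

The maximal subgroups of the groups in $\LL$ are Hall subgroups, and they have the
following complements.
\begin{center}
\begin{tabular}{l|l|l}
group & maximal subgroups & complements\\ \hline
$L_2(7)$ & $\Sym_4$;\ \ $7{:}3$ & $7$;\ \ $D_8$\\
$L_2(11)$ & $\Alt_5$;\ \ $11{:}5$;\ \ $D_{12}$ & $11$;\ \ $D_{12}$;\ \ $11{:}5$\\
$L_5(2)$ & $P_1,P_4$;\ \ $P_2,P_3$;\ \ $31{:}5$ & $31$;\ \ $31{:}5$;\ \ $P_2$
\end{tabular}
\end{center}
Here $P_i$ is the stabilizer of an $i$-dimensional subspace.

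Since $G=MN$, it suffices to find a complement to $D=M\cap N$ in $N$. Let $R_i$ be
the projection of $D$ to $S_i$. These projections are conjugate under $M$. If
$R_1=1$, take $N$ itself. If $R_1=S_1$, then by Scott's lemma \cite{Scott} there is
a partition of $\{1,\dots,k\}$ such that $D$ is a direct product of full diagonal
subgroups, one for each part. Omit one index from each part. The product of the
remaining $S_i$ is a complement to $D$.

Finally, let $1<R_1<S_1$. The group $N_M(S_1)$ induces on $S_1$ a group $A$ of inner
automorphisms, with $R_1\le A\le N_{S_1}(R_1)<S_1$. Choose a maximal subgroup $H_1$
of $S_1$ containing $A$. Then $N_M(S_1)$ normalizes $H_1$, so $H_1$ has exactly one
$M$-conjugate $H_i$ in each $S_i$. The product $H_1\times\dots\times H_k$ is a
proper $M$-invariant subgroup of $N$ containing $D$. It equals $D$ because $M$ is
maximal. A product of complements to the $H_i$ in the $S_i$ is now a complement
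to~$D$.
\end{proof}

We need the following part of the classification in \cite{LX}.

\begin{lem}\label{odd}
Let $X$ be almost simple with socle $S$ of Lie type (the Tits group included).
Assume that $S$ is not isomorphic to an alternating group, to $L_2(q)$ or to
$U_4(2)$. Suppose that $X=YC$, where $Y$ is a maximal subgroup not containing $S$
and $|C|$ is odd. Put $R=Y\cap S$. Then one of the following holds:
\begin{itemize}
\item[{\em (1)}] $S=L_n(q)$, and either $R$ fixes a point or a hyperplane, or $n=4$
and $R$ normalizes $\PSp_4(q)$;
\item[{\em (2)}] $S=L_5(2)$ and $R$ is the full stabilizer of a subspace of
dimension $2$ or $3$;
\item[{\em (3)}] $S=U_3(8)$;
\item[{\em (4)}] $S=U_4(8)$ and $R$ is the stabilizer of a totally isotropic
$2$-space;
\item[{\em (5)}] $S$ is an orthogonal group of dimension at least $7$ and odd
characteristic, and $R$ is not parabolic.
\end{itemize}
\end{lem}

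\begin{proof}
The group $C$ is solvable and $|S:R|=|X:Y|$ is odd. We apply
\cite[Theorem~1.1]{LX}. If $Y$ is solvable, then $S$ is one of $L_3(3)$, $L_3(4)$,
$L_3(8)$, $U_3(8)$ by \cite[Proposition~4.1]{LX}. In the first three groups every
proper subgroup of odd index fixes a point or a line, so (1) or (3) holds.

Otherwise $S$ is classical, and $(S,R)$ appears in Table~1.1 or Table~1.2 of
\cite{LX}. In characteristic $2$ the index can be odd only in row~1 of Table~1.1
and in rows 9 and 21 of Table~1.2. These rows give (1), (2) and (4).

Let the characteristic be odd. The linear groups occur in rows 1, 2 of Table~1.1
and rows 6, 7 of Table~1.2. Row~7 has even index, and the other rows give (1). For
the symplectic and unitary groups the index is always even. Indeed, in rows 5 and 6
of Table~1.1 it is a multiple of $q^2(q^2-1)/2$ and of $(q^{2m}-1)/(q+1)$
respectively, and in rows 12--15 and 17--20 of Table~1.2 it is read off from the
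orders. In all the remaining rows $S$ is orthogonal of dimension at least $7$ and
$R$ has a quasisimple normal subgroup, so (5) holds.
\end{proof}

The next two lemmas supply fixed points. Let $n\ge3$. By a {\em frame} of
$V=\mathbb F_q^n$ we mean the set consisting of the $n$ points spanned by the vectors
of a basis and the $n$ hyperplanes spanned by $n-1$ of these vectors. The group
$\Aut(L_n(q))$ acts on the set of frames, and $L_n(q)$ acts on it transitively.

\begin{lem}\label{frames}
For $n\ge3$, every involution $t$ of $\Aut(L_n(q))$ fixes a frame.
\end{lem}

\begin{proof}
Suppose first that $t$ is induced by a semilinear map $g$, so that $g^2$ is a
scalar. If $g$ is linear, then by the rational canonical form $V$ is a direct sum of
invariant subspaces with bases $\{v\}$ or $\{v,vg\}$. The union of these bases gives
a fixed frame. If $g$ is not linear, then the scalar $g^2$ lies in the subfield of
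index $2$, and so it is a norm. After rescaling, $g^2=1$, and by Galois descent $V$
has a basis of fixed vectors.

Otherwise $t$ is the polarity of a non-degenerate symmetric, alternating or
hermitian form. Such a form has an orthogonal basis or a symplectic basis, and $t$
fixes the frame of this basis.
\end{proof}

\begin{lem}\label{orthogonal}
Let $Q$ be a non-degenerate quadratic form on $V=\mathbb F_q^n$, where $q$ is odd and
$n\ge7$. Let $g$ be a semisimilarity of $Q$ such that $g^2$ is a scalar. Then $g$
fixes a totally singular $2$-space.
\end{lem}

\begin{proof}
Write $Q(vg)=\mu Q(v)^\sigma$, where $\sigma^2=1$. Recall that a quadratic space
over a finite field has a non-zero singular vector if its dimension is at least $3$,
and a totally singular $2$-space if its dimension is at least $5$.

Let $\sigma\ne1$, with fixed field $F_0$. As in the previous proof we may assume
that $g^2=1$. The fixed vectors form an $F_0$-space $V_0$ with
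$V=V_0\otimes_{F_0}\mathbb F_q$. The values of $Q$ on $V_0$ satisfy $x=\mu x^\sigma$,
so they lie in a one-dimensional $F_0$-subspace of $\mathbb F_q$. Hence $V_0$ contains
a totally singular $2$-space over $F_0$, and its $\mathbb F_q$-span is as required.

Let $\sigma=1$, and suppose that $g$ has no eigenvalue in $\mathbb F_q$. By the
Chevalley--Warning theorem, the two quadratic equations $Q(v)=0$ and $(v,vg)=0$ have
a common solution $v\ne0$. Take $\langle v,vg\rangle$.

In the remaining case we may assume that $g$ is linear and $g^2=1$. Then $\mu=\pm1$,
and $V=V_+\oplus V_-$ is the sum of the eigenspaces. If $\mu=-1$, both eigenspaces
are totally singular and we are done. If $\mu=1$, they are orthogonal to each other.
Either one of them has dimension at least $5$, or both have dimension at least $3$.
In the latter case take the span of a singular vector from each.
\end{proof}

Two examples show the limits of Theorem \ref{main} and Corollary \ref{kourovka}.

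\begin{exmp}
The only non-abelian composition factor of $\PGL_2(7)$ is $L_2(7)$. This group is
primitive on the $28$ unordered pairs of points of the projective line, and every
involution fixes a pair. So the maximal subgroup $D_{12}$ has no complement. Thus
condition (c) cannot be expressed through composition factors alone.
\end{exmp}

\begin{exmp}
The group $\mathrm{SL}_2(7)$ satisfies (c). It has a unique involution, which lies in
every maximal subgroup. So its maximal subgroups of index $8$ have no complements.
Thus Theorem \ref{main} applies to a strictly larger class than that of groups with
complemented maximal subgroups.
\end{exmp}

\section{Proof of the main theorem and its corollaries}

\noindent{\bfseries Proof of Lemma \ref{key}.}
Call a maximal subgroup $Y$ of $X$ {\em admissible} if $1<Y\cap S<S$. Assume, for a
contradiction, that $X$ satisfies $(*)$ on the cosets of every admissible subgroup.

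Admissible subgroups will arise in two ways. If $H<X$, $HS=X$ and $H\cap S\ne1$,
then every maximal subgroup containing $H$ is admissible. If $R$ is a maximal
subgroup of $S$ whose conjugacy class is $X$-invariant, then $Y=N_X(R)$ is
admissible and $Y\cap S=R$. In particular, let $U$ be a Sylow $2$-subgroup of $S$.
By the Frattini argument, $N_X(U)$ lies in an admissible subgroup $Y_0$, and
$|X:Y_0|$ is odd.

\smallskip
{\em Case 1: $S$ is alternating or $S=L_2(q)$.}
Let $n\ge5$ and $n\not\equiv3\pmod4$. We claim that a subgroup of $\Sym_n$ that is
transitive on $2$-subsets does not satisfy $(*)$ in that action. If
$n\equiv0,1\pmod4$, the degree is even and every involution fixes a $2$-subset. If
$n\equiv2\pmod4$, the degree is odd. But then a subgroup transitive on $2$-subsets is
transitive on the $n$ points, so it has even order. This proves the claim.

The claim excludes $X=\Alt_n$ and $X=\Sym_n$ for $n\not\equiv3\pmod4$. For
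$n\equiv3\pmod4$ we have $n\ge7$, and these groups are primitive on $3$-subsets, of
odd degree. By the theorem of Livingstone and Wagner \cite{LW}, a subgroup
transitive on $3$-subsets is $2$-transitive, so it has even order. Again $(*)$ fails.

The groups left in this case have socle $L_2(q)$ with $q\ge7$, and they are different
from $L_2(7)$, $L_2(11)$, $\Alt_6$ and $\Sym_6$. Each of them is primitive on the
$2$-subsets of the projective line \cite[Table~8.1]{BHR}. Since
$q+1\not\equiv3\pmod4$, the claim excludes them.

\smallskip
{\em Case 2: $S$ is sporadic.}
Here $|X:S|\le2$. So if $Y$ is admissible of odd index, a transitive subgroup $C$ of
odd order lies in $S$, and $S=(Y\cap S)C$. Taking $Y=Y_0$, we see that $S$ is a
product of two proper subgroups. By \cite[Theorem~C]{LPS}, $S$ is then one of the
twelve groups below. For each of them we give a maximal subgroup $R$ of odd index
whose class is $\Aut(S)$-invariant, and two primes $r,s$ dividing $|S:R|$; see
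\cite{Atlas}.
\begin{center}
\begin{tabular}{l|l|l|l}
$S$ & $R$ & $|S:R|$ & $r,s$\\ \hline
$M_{11}$ & $2.\Sym_4$ & $3\cdot5\cdot11$ & $11,3$\\
$M_{12}$ & $2^{1+4}{:}\Sym_3$ & $3^2\cdot5\cdot11$ & $11,3$\\
$M_{22}$ & $2^4{:}\Alt_6$ & $7\cdot11$ & $11,7$\\
$M_{23}$ & $2^4{:}(3\times\Alt_5){:}2$ & $7\cdot11\cdot23$ & $23,7$\\
$M_{24}$ & $2^6{:}3.\Sym_6$ & $7\cdot11\cdot23$ & $23,7$\\
$J_2$ & $2^{1+4}{:}\Alt_5$ & $3^2\cdot5\cdot7$ & $7,5$\\
$HS$ & $4.2^4{:}\Sym_5$ & $3\cdot5^2\cdot7\cdot11$ & $11,7$\\
$He$ & $2^{1+6}.L_3(2)$ & $3^2\cdot5^2\cdot7^2\cdot17$ & $17,5$\\
$Ru$ & $2^{1+4+6}.\Sym_5$ & $3^2\cdot5^2\cdot7\cdot13\cdot29$ & $29,13$\\
$Suz$ & $2^{1+6}.U_4(2)$ & $3^3\cdot5\cdot7\cdot11\cdot13$ & $13,11$\\
$Fi_{22}$ & $(2\times2^{1+8}){:}U_4(2){:}2$ & $3^5\cdot5\cdot7\cdot11\cdot13$ & $13,11$\\
$Co_1$ & $2^{1+8}.O_8^+(2)$ & $3^4\cdot5^2\cdot7\cdot11\cdot13\cdot23$ & $23,13$
\end{tabular}
\end{center}
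In every row, $r^2$ does not divide $|S|$, the prime $s$ does not divide $r-1$, no
divisor $s^i>1$ of $|S|$ is congruent to $1$ modulo $r$, and $S$ has no element of
order $rs$.

Take $Y=N_X(R)$. The solvable group $C$ has a Hall $\{r,s\}$-subgroup, of order
$rs^j$ with $j\ge1$. By Sylow's theorem its subgroup of order $r$ is normal. Since
$s\nmid r-1$, that subgroup is central. This gives an element of order $rs$, a
contradiction.

\smallskip
{\em Case 3: $S=U_4(2)\simeq\PSp_4(3)$.}
The stabilizer of an isotropic point is admissible of index $45$. A transitive
subgroup $C$ of odd order lies in $S$ and has order $5\cdot3^j$ with $2\le j\le4$.
The normalizer in $S$ of a subgroup of order $5$ has order $20$, so a Sylow
$5$-subgroup of $C$ is self-normalizing in $C$. Hence $3^j\equiv1\pmod5$, so $j=4$.
By Burnside's normal complement theorem, $C$ normalizes a Sylow $3$-subgroup of $S$.
But the normalizer of that subgroup has order $162$, a contradiction.

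\smallskip
From now on $S$ satisfies the hypothesis of Lemma \ref{odd}. Applying that lemma to
$Y_0$, we find that only the following cases remain.

\smallskip
{\em Case 4: $S=L_n(q)$ with $n\ge3$ and $q\ge3$.}
Let $H$ be the stabilizer in $X$ of the frame of a basis $e_1,\dots,e_n$. Then
$HS=X$, so $H$ lies in an admissible subgroup $Y$. By Lemma \ref{frames}, every
involution of $X$ is conjugate into $Y$. Therefore $|X:Y|$ is odd, and Lemma
\ref{odd}(1) holds for $R=Y\cap S$.

The preimage of $R$ in $\mathrm{SL}_n(q)$ contains the group $E$ of monomial matrices
of determinant $1$. The diagonal matrices in $E$ act on the $\langle e_i\rangle$ by
pairwise distinct characters, and $E$ permutes these points transitively. So $E$ is
irreducible. It follows that $n=4$ and that $E$ preserves a non-degenerate
alternating form $f$ up to scalars. Since $\Alt_4\le E$ is $2$-transitive on the
basis, $f(e_i,e_j)\ne0$ for all $i\ne j$. But for $a\ne0,1$ the matrix
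$\mathrm{diag}(a,a^{-1},1,1)$ multiplies $f(e_3,e_4)$ by $1$ and $f(e_1,e_3)$ by $a$.
This is a contradiction.

\smallskip
{\em Case 5: $S=L_n(2)$.}
The groups $L_3(2)\simeq L_2(7)$ and $L_4(2)\simeq\Alt_8$ were treated in Case~1, so
$n\ge5$. If $X=S$, then $n\ge6$ because $X\notin\LL$, and we let $Y$ be the
stabilizer of a $2$-space. If $X=\Aut(S)$, we let $Y$ be the stabilizer of an
incident pair of subspaces of dimensions $2$ and $n-2$. In both cases $Y$ is
admissible of odd index, and $Y\cap S$ satisfies neither (1) nor (2) of
Lemma~\ref{odd}.

\smallskip
{\em Case 6: $S=U_4(8)$ or $S=U_3(8)$.}
For $U_4(8)$, the stabilizer of an isotropic point is admissible of odd index,
contrary to Lemma \ref{odd}(4).

For $U_3(8)$, the stabilizer of a non-isotropic point is admissible of even index
$3648$. The group $\Aut(S)$ acts on these points and has two classes of involutions
\cite{Atlas}. They are represented by a unitary transvection, and by the map
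$x\mapsto x^8$ applied to the coordinates in an orthonormal basis. Both fix a
non-isotropic point, so $(*)$ fails.

\smallskip
{\em Case 7: $S$ is orthogonal of dimension at least $7$ and odd characteristic.}
Let $R$ be the stabilizer in $S$ of a totally singular $2$-space. This is a maximal
parabolic subgroup, and its class is $\Aut(S)$-invariant. (In type $D_4$ it
corresponds to the central node of the diagram.) So $Y=N_X(R)$ is admissible, and by
Lemma \ref{odd}(5) its index is even.

The projective group of semisimilarities has index $1$ or $3$ in $\Aut(S)$. By
Sylow's theorem it contains a conjugate of every involution of $\Aut(S)$. Lemma
\ref{orthogonal} now shows that every involution of $X$ normalizes a conjugate of
$R$. Thus $(*)$ fails, and this last contradiction proves the lemma.\qed

\medskip
\noindent{\bfseries Proof of Theorem \ref{main}.}
A regular group of even order contains an involution, and this involution has no
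fixed points. A regular group of odd degree has odd order. So (a) implies (b).

Assume (b). Let $A/B\simeq S^k$ be a non-abelian chief factor of $G$, and put
$X=\Aut_G(S)$. The group $\overline G=G/C_G(A/B)$ has a unique minimal normal
subgroup, which is $G$-isomorphic to $A/B$, and $\Aut_{\overline G}(S)=X$. Suppose
that $X\notin\LL$. Take $Y$ from Lemma \ref{key}, and let $\Delta$ be the set of its
cosets. By Lemma \ref{primitive}, $\overline G\le X\wr\Sym_k$ is primitive on
$\Delta^k$, so it satisfies $(*)$. By Lemma \ref{product}, $X$ satisfies $(*)$ on
$\Delta$. This contradicts the choice of $Y$, and (c) follows.

Assume (c). Let $W$ be a primitive image of $G$, and $N$ a minimal normal subgroup
of $W$. Then $N$ is transitive. If $N$ is abelian, it is regular. Otherwise $N$ is a
non-abelian chief factor of $G$, and by Lemma \ref{complements} a point stabilizer
has a complement in $W$. This complement is a regular subgroup, so (a) holds.\qed

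\medskip
\noindent{\bfseries Proof of Corollary \ref{kourovka}.}
A complement to a maximal subgroup $M$ acts regularly on the cosets of $M$. So a
group $G$ with complemented maximal subgroups satisfies (a), and hence (c). Every
non-abelian composition factor of $G$ is isomorphic to a simple direct factor $S$ of
a chief factor, and (c) gives $S=\Aut_G(S)\in\LL$. The three groups do occur, by the
table in the proof of Lemma \ref{complements}.\qed

\medskip
\noindent{\bfseries Proof of Corollary \ref{extension}.}
Let $G$ have complemented maximal subgroups. Then $\Aut_G(S)\in\LL$ by Theorem
\ref{main}. If $N\le M$ and $K$ is a complement to $M$, then $KN/N$ is a complement
to $M/N$, since $M\cap KN=N$. So $G/N$ has complemented maximal subgroups.

Conversely, suppose that both conditions hold. By Lemma \ref{complements},
$G=N\rtimes B$ for some subgroup $B$, and the maximal subgroups not containing $N$
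have complements. If a maximal subgroup $M$ contains $N$, and $K/N$ is a complement
to $M/N$, then $K\cap B$ is a complement to $M$.

For the last assertion take the regular wreath product $S\wr B$, where $B$ is an
abelian group of order $k$ with elementary abelian Sylow subgroups.\qed

\medskip
\noindent{\bfseries Proof of Corollary \ref{weak}.}
A weakly factorizable group has complemented maximal subgroups, and its quotients
are weakly factorizable by the argument just given. So, by Theorem \ref{main} and
Lemma \ref{complements}, it suffices to show that $G=S\wr P$ is not weakly
factorizable when $S$ is $L_2(11)$ or $L_5(2)$ and $P\le\Sym_k$ is transitive.

We choose $R<S$ with the following property: whenever $R<L\le S$, the normal closure
of $R$ in $L$ is $L$, and the group induced by $L$ on the cosets of $R$ does not
satisfy $(*)$.

For $S=L_2(11)$ take $R=D_{10}$. Then $L$ is $\Alt_5$ or $S$. In either case $L$ is
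simple, it has one class of involutions, and $|L:R|$ is even.

For $S=L_5(2)$ take $R=2^4{:}\mathrm{Sp}_4(2)\simeq2^4{:}\Sym_6$ inside the point
stabilizer $P_1\simeq2^4{:}\Alt_8$. The group $R$ is maximal and non-normal in $P_1$,
and it fixes no other proper non-zero subspace. So $L=P_1$ or $L=S$. In the first
case $L$ acts as $\Alt_8$ on the $28$ pairs, where $(*)$ fails by Case~1 above. In
the second case the degree is $31\cdot28$, and $\mathrm{Sp}_4(2)$ meets both classes
of involutions of $S$. So $R$ has the required property.

Now put $H=R\wr P$, and suppose that $H$ has a complement in a subgroup $J>H$. Then
$J=DP$, where $D=J\cap S^k>R^k$. Since $P$ is transitive, all projections of $D$ are
equal to the same subgroup $L>R$. The intersection of $D$ with a simple factor is
normal in $L$ and contains $R$, so it equals $L$. Hence $J=L\wr P$, and $J$ acts on
the cosets of $H$ by the product action on $\Delta^k$, where $\Delta$ is the set of
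cosets of $R$ in $L$. The complement acts regularly on $\Delta^k$. By Lemma
\ref{product}, the group induced by $L$ on $\Delta$ satisfies $(*)$, contrary to the
choice of $R$.\qed

\end{document}
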